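# THE POINCARÉ CYCLE OF BIG ENTROPY FLUCTUATIONS: AN ASYMPTOTICALLY EXACT LAW

Claude

*Autonomous unpublished manuscript*

**Abstract.** The recurrence of big entropy fluctuations is studied analytically for $N\ge3$ noninteracting particles moving under the modified Arnold cat map of Chirikov and Zhirov. The fluctuations are proved to be asymptotically Poissonian, and their mean period is found with its exact prefactor and no fitting parameters. The law is uniform in the number of particles and in the size of the system. It holds once the fluctuation is rare and either $N$ or the momentum width of the fluctuation is large, so it includes the thermodynamic limit. One explicit function describes the whole crossover from diffusive to ballistic kinetics. In the diffusive limit the prefactor is proportional to $1/(N-2)$, and the empirical dependence $1/N^2$ fails by an unbounded factor.

## 1. Introduction: probability vs. frequency of a fluctuation

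A finite chaotic system leaves its statistical equilibrium again and again. The classical estimate of the waiting time for a big fluctuation (BF) is the inverse of its probability $\Phi$. Kac's lemma [1] makes this exact if every moment spent in the fluctuation domain (FD) counts as a separate return. When the kinetics is slow, however, a single BF enters FD many times. The period between *different* BF is then $1/(\Phi\theta)$, where the factor $\theta$, known as the extremal index, depends on the dynamics.

Chirikov and Zhirov [2] measured this period for $N=2$ to $10$ particles on a torus of circumference $C$. They observed Poisson statistics and proposed, for diffusive BF of relative variance $v_b$, the relation

$$\langle P\rangle\approx\frac F\Phi\cdot\frac{2Av_bC^2}{N^2},\qquad F\approx1.51,\quad A\approx6, \tag{1.1}$$

with two fitted constants. Their sequel [3] deals with the small fluctuations around a BF.

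There is a rigorous theory of rare events in hyperbolic systems, from the Poisson laws of Pitskel and Hirata [4] to the theory of clustering surveyed in [5]. It covers the synchronization of several chaotic maps [6], and hitting probabilities of distant sites in deterministic diffusion [7]. The limit theorems in these works keep the map and its dimension fixed. In the present problem the dimension and the relaxation time may both diverge, FD has a curved macroscopic boundary, and $\theta$ may tend to zero.

Two ingredients of the answer are known for *stochastic* processes. One is the capacity formula for a Brownian particle hitting a ball (see, e.g., [8]). The other is the discrete Pickands constant, which is Siegmund's correction for a Gaussian random walk [9,10]. We prove that a single formula containing both governs the deterministic model of [2]. To our knowledge neither the period nor the Poisson law has been established before in this joint limit. The counting scheme of Section 6 follows the classical theory of extremes [10,11], and the main work is to make the estimates uniform in $N$ and $C$.

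## 2. The model: diffusion without noise

In the centred variables $y=p-C/2$, $\xi=x-1/2$ the map of [2] reads

$$\bar y=y+\xi\pmod C,\qquad \bar\xi=\xi+\bar y\pmod 1 . \tag{2.1}$$

Here $C\ge1$ is an integer, $-C/2\le y<C/2$ and $-1/2\le\xi<1/2$. We denote the normalized Lebesgue measure by $\mu$, both for one particle and for $N$, and its mean by $E$.

Write $y=n+u$ with $n\in\mathbb Z_C$ and $-1/2\le u<1/2$. The point $z=(u,\xi)$ moves under the cat map $\left(\begin{smallmatrix}1&1\\1&2\end{smallmatrix}\right)$, whose Lyapunov exponent satisfies $2\cosh\lambda=3$. The integer part obeys $\bar n=n+\chi(z)$, where $\chi$ is the integer nearest to $u+\xi$. Under $\mu$, $n_0$ is uniform and independent of $z_0$. Put

$$S_t=\sum_{j=0}^{t-1}\xi_j,\qquad M_t=\sum_{j=0}^{t-1}\chi(z_j)=S_t-u_t+u_0 .$$

Three elementary properties will be needed.

* All powers of the matrix have nonzero entries, so the $\xi_j$ are pairwise independent and uniform. Hence, as in [12],
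$$ES_t=0,\qquad ES_tS_{t'}=\min(t,t')/12. \tag{2.2}$$
* For the same reason $u_t$ is uniform given $y_0$ when $t\ge1$. So the conditional density of $y_t$ is at most 1.
* The involution $(y,\xi)\mapsto(y,y-\xi)$ preserves $\mu$ and turns $y_t$ into $y_{-t}$. So the process $y_t$ is reversible.

The size of the cloud of $N$ particles is its mean square distance from the centre,

$$v(t)=\frac{12}{NC^2}\sum_{i=1}^N\big(y^{(i)}_t\big)^2 ,$$

and $\frac12\ln v$ is the entropy estimate of [2]. FD is the set $v<v_b$, and $\Phi=\mu(v<v_b)$. For $Nv_b\le3$ it is a ball in momentum space, and

$$\Phi=\frac{(\pi Nv_b/12)^{N/2}}{\Gamma(N/2+1)} . \tag{2.3}$$

For $0<v_b<1$ define $b>0$, the inverse temperature $\beta$ and the momentum width $s$ by

$$v_b=12\,\frac{\int_{-1/2}^{1/2}\zeta^2e^{-b\zeta^2}d\zeta}{\int_{-1/2}^{1/2}e^{-b\zeta^2}d\zeta},\qquad \beta=\frac b{C^2},\qquad s^2=\frac{v_bC^2}{12}. \tag{2.4}$$

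The number $b$ decreases with $v_b$, and $b\simeq6/v_b$ as $v_b\to0$.

## 3. The mean period: one law for slow and fast kinetics

We say that a BF *begins* at time $t$ if $v(t)<v_b$ and there was no visit to FD during the preceding $w$ iterations. (In [2] a BF was dated by the minimum of $v$ within a similar window.) Let $\Psi$ be the upper tail of the standard normal law, and put

$$\kappa^2=\frac{(N-2)\,b^2v_b}{36\,C^2},\qquad 
\theta(\kappa)=\exp\Big(-2\sum_{n=1}^\infty\frac{\Psi(\kappa\sqrt n/2)}n\Big),\qquad P_*=\frac1{\Phi\,\theta(\kappa)}. \tag{3.1}$$

The function $\theta$ is continuous and positive, and tends to 1 as $\kappa\to\infty$. For small $\kappa$ it is known [9] that

$$\theta(\kappa)\simeq\tfrac12\kappa^2e^{-0.583\,\kappa}. \tag{3.2}$$

Only the leading term $\kappa^2/2$ is used in the proof.

**Theorem.** *Fix $v_*<1$. Let $N\ge3$, $C$, $v_b\le v_*$ and $w$ vary in any way such that*

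$$\Phi\to0,\qquad N+v_bC^2\to\infty,\qquad w\theta\to\infty,\qquad w/P_*\to0 .$$

*Then:*

1. *The mean period between successive BF is the same for almost all initial conditions, and $\langle P\rangle/P_*\to1$.*
2. *Under $\mu$ the instants at which BF begin, in units of $P_*$, converge in law to a Poisson process of unit rate.*
3. *Along almost every trajectory, the fraction of periods longer than $\tau P_*$ tends to $e^{-\tau}$.*

The proof shows that the window $w=\lceil C^2\ln(1/\Phi)\rceil$ is always admissible.

For $v_b\to0$ we have $\kappa^2\simeq(N-2)/(v_bC^2)$, and the two limiting cases are

$$\langle P\rangle\simeq\frac{2v_bC^2}{(N-2)\,\Phi}\quad(v_bC^2\gg N),\qquad\quad \langle P\rangle\simeq\frac1\Phi\quad(v_bC^2\ll N). \tag{3.3}$$

The diffusive regime thus begins at $v_bC^2\sim N$, rather than at the scale $N^2$ adopted in [2].

Comparison with (1.1) shows that the supposed constant $F$ equals $N^2/[6(N-2)]$ in the diffusive limit. This is unbounded, so **(1.1) is false for large $N$**. For $3\le N\le10$, however, it stays between $1.33$ and $2.08$, which explains the fitted value $1.51\,(1\pm0.17)$.

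Two diffusive runs are specified in full in [2], both with $N=5$ and $C=50$. Evaluating (2.3), (3.1) and (3.2) gives:

| $v_b$ | $\Phi$ | $\kappa$ | $P_*$ | $\langle P\rangle$ measured in [2] |
|---|---|---|---|---|
| $0.0256$ | $6.19\times10^{-5}$ | $0.217$ | $7.8\times10^5$ | $7.7\times10^5$ |
| $0.01$ | $5.90\times10^{-6}$ | $0.346$ | $3.5\times10^6$ | $3.3\times10^6$ |

The rest of the paper is the proof. By passing to subsequences it is enough to treat two cases.

* **Case I.** $N$ is fixed. Then $b\to\infty$, $s\to\infty$, $\beta s^2\to1/2$ and $\kappa\to0$.
* **Case II.** $N\to\infty$ and $\kappa\to\kappa_\infty\in[0,\infty]$.

The letters $K,c$ denote positive constants depending only on $v_*$, and on $N$ in Case I. The sign $\asymp$ means equality up to such constants. In both cases $b\ge b_*>0$, and

$$\beta s^2\asymp1,\qquad \kappa^2=\frac{(N-2)\beta^2s^2}3\asymp N\beta,\qquad \theta\asymp\min(1,\kappa^2)\ge\frac c{C^2}. \tag{3.4}$$

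In particular, $s\to\infty$ whenever $\kappa$ is bounded.

## 4. One particle: loss of memory in time $C^2$

The cat map has a finite Markov partition into parallelograms with the following properties [13]. The itinerary $(\omega_j)$ is a stationary, irreducible, aperiodic Markov chain. The symbols $\omega_{-\ell},\dots,\omega_\ell$ determine $z_0$ to within $Ke^{-\lambda\ell}$.

Choose a point in each such cell, and let $\xi^\ell,u^\ell,\chi^\ell$ be the values of $\xi,u,\chi$ at that point. These three functions are discontinuous only on finitely many segments. Hence, outside a set of measure $Ke^{-\lambda\ell}$,

$$\chi^\ell=\chi,\qquad |u^\ell-u|+|\xi^\ell-\xi|\le Ke^{-\lambda\ell}. \tag{4.1}$$

Let $\Pi_j=E[\,\cdot\mid\omega_i,\ i\le j]-E[\,\cdot\mid\omega_i,\ i\le j-1]$. By (4.1) and the exponential mixing of the chain, $\|\Pi_j\xi_0\|_q$ decays exponentially in $|j|$ for every finite $q$. Burkholder's inequality, applied to each martingale $\sum_i\Pi_{i+j}\xi_i$, gives

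$$E|S_t|^q\le K_q\,t^{q/2}. \tag{4.2}$$

Hannan's theorem [14] derives the invariance principle from $\sum_j\|\Pi_j\xi_0\|_2<\infty$. So $S_{\lfloor n\tau\rfloor}/\sqrt n$ converges to a Brownian motion, whose variance is $\tau/12$ by (2.2).

We need a finer estimate as well. Let $M_t^\ell$ be the sum $M_t$ with $\chi$ replaced by $\chi^\ell$. Let $\mathcal B$ be generated by the symbols $\omega_j$ with $j\le\ell$ or $j\ge t-\ell$.

**Lemma 1.** *For $\ell\ge\ell_0$, $t\le e^{\lambda\ell/2}$ and $|k|\le\pi$,*

$$E\,\big|E[e^{ikM^\ell_t}\mid\mathcal B]\big|\le Ke^{-ck^2t}+Ke^{-ct/\ell^5}.$$

*Proof.* Take $L=\lceil k^{-2}\rceil$ if $0<|k|<\ell^{-2}$, and $L=10\ell$ if $|k|\ge\ell^{-2}$. The claim is trivial for $k=0$ or $t<L$. Otherwise put $n=\lfloor t/L\rfloor$.

Call the symbols within distance $\ell$ of $0,L,\dots,nL$ *separators*. Condition on these and on all symbols outside $[0,nL]$; this refines $\mathcal B$. The sums of $\chi^\ell$ over the blocks $[\nu L,(\nu+1)L)$ then become independent. The modulus of the conditional mean is therefore $\prod_{\nu<n}\varphi_\nu$, where $\varphi_\nu\le1$ depends only on the two separators bordering block $\nu$.

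Keep only the even $\nu$. The corresponding stretches of symbols are at least $8\ell$ apart, so mixing of the chain gives

$$E\prod_\nu\varphi_\nu\le\prod_{\nu\ \mathrm{even}}\big[(1+Ke^{-c\ell})\,E\varphi_0\big]. \tag{4.3}$$

It suffices to show that $E\varphi_0\le1-c$ for small $k$ and $E\varphi_0\le1-ck^2$ for large $k$.

*Small $k$.* Dropping about $3\ell$ terms at each end of the block changes the phase by $O(1/\ell)$. The remaining sum is independent of the separators up to $O(e^{-c\ell})$ in total variation. Using (4.1) and $L\le e^{\lambda\ell/2}$, we get $\varphi_0\le|Ee^{ikS_L}|+o(1)$ as $\ell\to\infty$. The right side tends to $e^{-1/24}$ by the central limit theorem.

*Large $k$.* We shift the orbit by a homoclinic one, a device used for limit theorems by Gordin [15]. The sequence $h_j=e^{-\lambda|j|}/\sqrt5$ satisfies

$$h_{j+1}-3h_j+h_{j-1}=-\delta_{j0},\qquad\text{whence}\qquad\sum_jh_j=1.$$

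Thus $(h_j-h_{j-1},\,h_j)$ is an orbit of the cat map modulo 1. Add this orbit, centred at time $5\ell$, to the orbit $z_j$. This is a translation of the torus, so it preserves the measure.

The events $\xi_j+h_{j-5\ell}\ge1/2$ have probabilities $h_{j-5\ell}$, which sum to 1. They are pairwise independent, so with probability at least $h_0h_1$ none of them occurs. In that case $S_L$ increases by $1-O(e^{-5\lambda\ell})$.

Outside a further set of measure $K\ell e^{-\lambda\ell}$, three things hold:

* the separators at $0$ and $L$ are unchanged;
* $u_0$ and $u_L$ change by $O(e^{-5\lambda\ell})$;
* $M_L^\ell=M_L$ on both orbits.

So on a set of measure $p\ge h_0h_1/2$ these separators are preserved and the integer $M^\ell_L$ increases by exactly 1.

Write $E\varphi_0=E[f\,e^{ikM_L^\ell}]$, with $f$ a function of the two separators and $|f|=1$. Averaging the integrand with its translate gives

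$$E\varphi_0\le1-p+p\cos(k/2)\le1-ck^2 .$$

Substitution in (4.3) proves the lemma. $\square$

Let $n^\ell_t=n_0+M_t^\ell$ and $y_t^\ell=n_t^\ell+u_t^\ell$. This is a stationary approximation to $y_t$.

**Lemma 2.** *(a) For $t\ge1$ and every integer $m$,*

$$\mu(M_t\equiv m \bmod C)\le K\min(t,C^2)^{-1/2}.$$

*(b) Let $\ell\ge\ell_0$ and $C^2\le t\le e^{\lambda\ell/2}$. The past $(n_0;\ \omega_j,\ j\le\ell)$ and the future $(n_t^\ell;\ \omega_j,\ j\ge t-\ell)$ are independent up to a total variation error*

$$Ke^{-ct/C^2}+KCe^{-ct/\ell^5}.$$

*(c) The $N$-particle system is ergodic.*

*Proof.* For (a) take $\ell=\max(\ell_0,\lceil(2/\lambda)\ln t\rceil)$. Then $M_t^\ell=M_t$ except with probability $K/t$. Now apply Fourier inversion on $\mathbb Z_C$ and Lemma 1.

For (b), condition on $\mathcal B$ and $n_0$. The distance of $n^\ell_t$ from the uniform law is at most $\sum_k|E[e^{ikM_t^\ell}\mid\mathcal B]|$, summed over the nonzero $k\in(2\pi/C)\mathbb Z$ with $|k|\le\pi$. Lemma 1 bounds the mean of this sum. The two groups of symbols are themselves independent up to $Ke^{-c(t-2\ell)}$, which is absorbed in the stated bound.

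For (c) fix $C$, let $t\to\infty$, and choose $\ell$ as in (a). By (b), correlations decay for all functions of $n_0$ and finitely many symbols. So the map is mixing, and so is its $N$-fold product. $\square$

## 5. Inside the fluctuation domain: escape and return

Put

$$X_t=\beta\Big(Ns^2-\sum_i\big(y_t^{(i)}\big)^2\Big),$$

so that FD is $\{X_t>0\}$. As usual for sharp large deviations [16], introduce the tilted measure $Q=e^{X_0}\mu/\mathcal Z$, where

$$\mathcal Z=(e^{\beta s^2}Z)^N,\qquad Z=\int_{-1/2}^{1/2}e^{-b\zeta^2}d\zeta\asymp\frac sC .$$

Under $Q$ the particles are independent and $E_Q\,y_0^2=s^2$. Let $\sigma^2$ be the $Q$-variance of $\beta(s^2-y_0^2)$, and let $f_n$ be the density of a sum of $n$ such terms.

The laws of $\sqrt\beta\,y_0$ are Gaussians truncated at $\pm\sqrt b/2$. For $b_*\le b\le\infty$ they form a compact family with uniformly bounded moments. By van der Corput's lemma, the characteristic function of $\beta y_0^2$ is uniformly $O(|k|^{-1/2})$. The Fourier proof of the local limit theorem is therefore uniform in $b$. It gives $\sigma\asymp1$ and

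$$f_n\le\frac K{\sqrt n}\quad(n\ge3),\qquad \sup_x\Big|\sigma\sqrt{2\pi n}\,f_n(x)-e^{-x^2/2n\sigma^2}\Big|\to0 . \tag{5.1}$$

For $0\le\eta\le1$ let $\Phi_\eta=\mu(X_0>-\eta)$ and $\mu_\eta=\mu(\,\cdot\mid X_0>-\eta)$. Then

$$\Phi_\eta=\mathcal Z\int_{-\eta}^\infty e^{-x}f_N(x)\,dx\asymp\frac{\mathcal Z}{\sqrt N},\qquad\text{and in Case II}\quad \Phi_\eta\simeq\frac{e^\eta\mathcal Z}{\sigma\sqrt{2\pi N}} . \tag{5.2}$$

The quantity $-N^{-1}\ln\mathcal Z$ is the relative entropy of $Q$ per particle. It is positive, continuous in $b$, and equivalent to $\frac12\ln b$ at infinity. Hence

$$\Lambda:=\ln(1/\Phi)\asymp N\ln(1+b). \tag{5.3}$$

Two consequences of (5.1) and (5.2) will be used repeatedly. First, under $\mu_\eta$ the density of $X_0$ is at most $Ke^{-x}$. Second,

$$\mu_\eta\le KQ\quad\text{on events involving a fixed group of at most }(N+1)/2\text{ particles}. \tag{5.4}$$

In Case II this follows by integrating out the other particles with (5.1). In Case I the full density $d\mu_\eta/dQ$ is bounded.

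For one particle put $D_t=\beta(y_0^2-y_t^2)$. Then $X_t-X_0$ is the sum of $D_t$ over the particles. Reversibility gives

$$E_Q\,G(y_0,y_t)=E_Q\big[e^{D_t}G(y_t,y_0)\big]\qquad\text{for any bounded }G. \tag{5.5}$$

We first show that late returns to FD are rare.

**Lemma 3.** *For $t\ge1$,*

$$\mu_0(X_t>0)\le K(\kappa^2t)^{-3/2}+\varepsilon_0,$$

*where $\varepsilon_0=Kb^{-N/2}$ in Case I and $\varepsilon_0=K(1+b)^{-cN}$ in Case II.*

*Proof.* Let $g(y)=e^{-\beta y^2/2}$, $T=\beta\min(t,C^2)$ and

$$\rho=E_Qe^{D_t/2}=Z^{-1}E\,g(y_0)g(y_t).$$

Replace $g$ by its maximum on each unit cell. These maxima sum to at most $K(1+s)$. Since $n_0$ is uniform and independent of $M_t$, Lemma 2(a) gives

$$\rho\le K(1+1/s)^2\,T^{-1/2}. \tag{5.6}$$

In Case I this suffices, because

$$\mu(X_0>0,\ X_t>0)\le Ee^{(X_0+X_t)/2}=\mathcal Z\rho^N\le K\Phi\,T^{-N/2}.$$

In Case II we claim that

$$\rho\le(1+T)^{-c}. \tag{5.7}$$

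This follows from two bounds, $\rho\le KT^{-1/6}$ for large $T$ and $1-\rho\ge c\min(1,T)$. Since $E_Qe^{D_t}=1$, we have

$$1-\rho=\tfrac12E_Q(1-e^{D_t/2})^2=\frac{E\,(g(y_0)-g(y_t))^2}{2Z}.$$

Fix a large constant $s_0$ and distinguish two ranges of $s$.

*The range $s<s_0$.* The conditional density of $y_t$ is at most 1, so $\rho\le Ks$. Together with (5.6) this gives $\rho^3\le KT^{-1/2}$. The same density bound gives $Q(|D_t|\le\epsilon)\le Ks\sqrt\epsilon$, whence $1-\rho\ge c$.

*The range $s\ge s_0$.* The first bound is contained in (5.6). For the second, let $R=\min(C/2,\beta^{-1/2})\asymp s$, and let $\Delta$ be the distance from $S_t$ to $C\mathbb Z$. By symmetry we may take $S_t\equiv\Delta$ modulo $C$.

Consider $y\in[R/4,R/2]$ if $\Delta\le R/2$, and $y\in[0,R/8]$ otherwise. In either case the shift by $\Delta$ increases the squared distance from the origin by at least $R\min(\Delta,R)/8$. Therefore $g(y)-g(y+\Delta)\ge c\min(1,\Delta/R)$ on that interval. The interval contains at least $R/16$ points of $u_0+\mathbb Z$, so averaging over $n_0$ gives

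$$1-\rho\ge c\,E\min(1,\Delta^2/R^2).$$

Choose a small constant $\epsilon$ and a large constant $t_0$, and then take $s_0$ large. For $t\ge t_0$, Lemma 2(a) shows that $\Delta>\epsilon\min(\sqrt t,R)$ with probability at least $1/2$. For $t<t_0$ we have $\Delta=|S_t|\le R$, and (2.2) applies. Thus $1-\rho\ge c\min(1,T)$, and (5.7) is proved.

Now split the particles into two halves, and define $a\ge0$ by $e^{-a}=\rho^{N/3}$. If $X_t>0$, then either $X_0>a$, or the sum of $D_t$ over one of the halves exceeds $-a/2$. By (5.4) and Markov's inequality,

$$\mu_0(X_t>0)\le Ke^{-a}+Ke^{a/4}\rho^{\lfloor N/2\rfloor}\le K\rho^{N/3}\le K(1+T)^{-cN}.$$

Finally, $(1+\beta t)^{-cN}\le K(N\beta t)^{-3/2}$ for large $N$, and $N\beta\asymp\kappa^2$. $\square$

Next we describe the motion near the border of FD.

**Lemma 4.** *Suppose that $\kappa$ is bounded.*

*(a) For $\kappa^2t\le4$ we have $E_{\mu_\eta}(X_t-X_0)^4\le K(\kappa^2t)^2$.*

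*(b) In Case II let $d\ge1$ be integers with $\kappa^2d\to a^2\in(0,\infty)$. Under $\mu_\eta$ the sequence $(X_{jd}+\eta)_{j\ge0}$ converges, in finite-dimensional distributions, to $(\mathcal E+W_j)_{j\ge0}$. Here $\mathcal E$ is standard exponential, and $W$ is an independent Gaussian random walk from 0 with steps of mean $-a^2/2$ and variance $a^2$.*

*Proof.* A sum over a shifted unit lattice differs from the integral by at most the total variation of the summand. Summing over $n_0$ therefore gives

$$E_Q\big[\psi(\sqrt\beta\,y_0)f(z_0)\big]=E_Q\psi\cdot Ef+O(E|f|/s) \tag{5.8}$$

for any fixed $\psi$ that is a polynomial or the modulus of one.

We have $|D_t|\le\beta|S_t|(2|y_0|+|S_t|)$. So (4.2) and (5.8) give $E_QD_t^4\le K(\beta t)^2$ as long as $\beta t$ is bounded. Use (5.5) and the inequality $|e^D-1-D|\le D^2(1+e^D)/2$ to obtain

$$E_QD_t=-\tfrac12E_Q\big[D_t(e^{D_t}-1)\big]=-\tfrac12E_QD_t^2+O(E_Q|D_t|^3). \tag{5.9}$$

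Under $Q$, the fourth moment of a sum of $D_t$ over at most $N$ particles is consequently at most

$$K\big[(N\beta t)^4+(N\beta t)^2+N(\beta t)^2\big].$$

Applying (5.4) to each half of the particles proves (a).

In (b) the relevant times satisfy $\beta t\asymp1/N$, so $\sqrt t=o(s)$. The event $|y_0+S_t|\ge C/2$ then has vanishing $Q$-probability, because the density of $y_0$ is at most $K/s$. Outside this event $D_t=-2\beta y_0S_t-\beta S_t^2$. By the Cauchy–Schwarz inequality,

$$D_t=-2\beta y_0S_t+o(N^{-1/2})\qquad\text{in }L^2(Q).$$

Now (2.2), (5.8) and (5.9) yield

$$N E_QD_{jd}D_{j'd}\to a^2\min(j,j'),\qquad NE_QD_{jd}\to-\frac{a^2j}2,\qquad \sqrt N\,E_Q\big[D_{jd}\,\beta(s^2-y_0^2)\big]\to0 .$$

It remains to pass from $Q$ to $\mu_\eta$. Take the first $n=\lfloor(1-\epsilon)N\rfloor$ particles, and let $\sigma\sqrt N\,U$ be their contribution to $X_0$. By Lyapunov's central limit theorem, under $Q$ the variable $U$ and the increments of this group are asymptotically Gaussian and independent of each other. The variance of $U$ tends to $1-\epsilon$.

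Under $\mu_\eta$, the joint density of the state of the group and of $X_0=x>-\eta$, relative to $Q\times dx$, is

$$\frac{\mathcal Z}{\Phi_\eta}\,e^{-x}f_{N-n}\big(x-\sigma\sqrt N\,U\big)=e^{-x-\eta}\Big[\epsilon^{-1/2}e^{-U^2/2\epsilon}+o(1)\Big].$$

This is bounded by $K_\epsilon e^{-x}$, and the error is uniform for bounded $x$. The bracket depends only on $U$ and has limiting mean 1. Hence $X_0+\eta$ tends to $\mathcal E$, independently of the increments of the group. These increments keep their Gaussian limit, with mean and covariance equal to $1-\epsilon$ times those of $W$.

By (5.4), the remaining particles contribute $O(\sqrt\epsilon)$ to each increment in $L^2(\mu_\eta)$. Letting $\epsilon\to0$ proves (b). $\square$

## 6. Counting the fluctuations: from escape to the Poisson law

Let $H(m)$ be the probability of visiting FD during $m$ given consecutive iterations. We estimate it by observing the system once every $d$ iterations. Define the escape probability

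$$q_\eta(J)=\mu_\eta\big(X_{jd}\le-\eta\ \text{ for }1\le j\le J\big).$$

If $\kappa\to0$ we take $d=\lceil\delta/\theta\rceil$ with a small fixed $\delta$, so that $\kappa^2d\to2\delta$. Otherwise we take $d=1$ and $\eta=0$.

### The escape probability

We claim that

$$\frac{\Phi_\eta\,q_\eta(J)}{\Phi\,\theta\,d}\to1 . \tag{6.1}$$

The limits are taken in this order: first along the sequence of parameters, then $J\to\infty$, then $\delta\to0$, then $\eta\to0$. The value $\eta=0$ is allowed throughout. If $\kappa_\infty=\infty$ we simply take $J=0$, and (6.1) reduces to $\theta\to1$.

*Case II with $\kappa_\infty<\infty$.* By Lemma 4(b), $q_\eta(J)$ tends to $\Pr(\mathcal E+V_J\le0)$, where $V_J=\max_{1\le j\le J}W_j$. We recall the classical evaluation of this quantity.

Put $c_J=E\exp\max(0,V_J)$ and $c_0=1$. Since $Ee^{W_1}=1$, we have $Ee^{V_J}=c_{J-1}$, and so

$$\Pr(\mathcal E+V_J\le0)=E(1-e^{V_J})_+=c_J-c_{J-1}.$$

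Spitzer's identity [17] states that

$$\sum_{J\ge0}c_J\alpha^J=\exp\sum_{n\ge1}\frac{\alpha^n}n\,Ee^{\max(0,W_n)} .$$

Here $Ee^{\max(0,W_n)}=2-2\Psi(a\sqrt n/2)$. Multiplying by $(1-\alpha)^2$ and letting $\alpha\uparrow1$ shows that the decreasing sequence $c_J-c_{J-1}$ tends to $\theta(a)$.

For $\kappa_\infty>0$ this is (6.1). For $\kappa_\infty=0$ the ratio in (6.1) tends to $e^\eta\theta(\sqrt{2\delta})/\delta$, and (3.2) completes the argument.

*Case I.* Under $\mu_\eta$ the momentum vector is uniform in a ball of radius $r$, with $r^2\simeq(N+2\eta)s^2\to\infty$. Up to $o(1)$ in total variation, its integer part is uniform on the lattice points of this ball and independent of the points $z^{(i)}_0$.

By the invariance principle, the observed vectors divided by $r$ converge to a standard Brownian motion started uniformly in the unit ball $B$. It is sampled with time step

$$\tau=\lim\frac d{12r^2}=\frac{2\delta}{(N-2)(N+2\eta)} .$$

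Let $e_\tau(y)$ be the probability that the sampled motion, started at $y\in B$, never returns to $B$. Let $p_t$ be the heat kernel and $\Omega$ the area of the unit sphere. Decomposing by the last visit, the probability of reaching $B$ from a point $x$ with $|x|=2$ is

$$\int_B\sum_{j\ge1}p_{j\tau}(x-y)\,e_\tau(y)\,dy .$$

As $\tau\to0$ this tends to the Brownian hitting probability $2^{2-N}$. Also, uniformly in $y\in B$,

$$\tau\sum_{j\ge1}p_{j\tau}(x-y)\to\frac{2|x-y|^{2-N}}{(N-2)\,\Omega}.$$

This limit is harmonic in $y$, and $e_\tau$ is radial. The mean value property therefore gives $\int_Be_\tau\simeq(N-2)\Omega\tau/2$.

Dividing by the volume $\Omega/N$, the mean escape probability is asymptotic to $N(N-2)\tau/2$. Since $\Phi_\eta/\Phi\to(1+2\eta/N)^{N/2}$, the ratio in (6.1) tends to $(1+2\eta/N)^{N/2-1}$ as $\delta\to0$. This proves (6.1).

### The upper bound

By the last-visit decomposition, the probability that $X>-\eta$ at one or more of $n$ observed times is exactly

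$$\Phi_\eta\sum_{j<n}q_\eta(j). \tag{6.2}$$

When $d>1$ we must also bound the visits that are missed. Take $\eta>0$ and let $\Theta(x)=\min(1,(1+x/\eta)_+)$. By reversibility and Lemma 4(a), for $t\le d$,

$$E|\Theta(X_t)-\Theta(X_0)|^4\le2\eta^{-4}\Phi_\eta\,E_{\mu_\eta}(X_t-X_0)^4\le K\eta^{-4}\Phi\,(\kappa^2t)^2 .$$

We use the following maximal inequality [18]: if $E|Y_j-Y_i|^4\le\gamma\,(j-i)^2$ for $0\le i<j\le d$, then $\Pr(\max_j|Y_j-Y_0|\ge1)\le K\gamma d^2$. It yields

$$\mu\Big(X_0\le-\eta,\ \max_{0\le t<d}X_t>0\Big)\le K\eta^{-4}\Phi\,\delta^2 .$$

Consequently, with $n=\lceil m/d\rceil$,

$$H(m)\le\Phi_\eta\,[J+nq_\eta(J)]+Kn\,\eta^{-4}\Phi\,\delta^2,$$

where the last term is absent if $d=1$. Relative to $m\Phi\theta$ that term is $O(\eta^{-4}\delta)$. Taking the limits as in (6.1), we obtain

$$H(m)\le(1+o(1))\,m/P_*\qquad\text{whenever }m\theta\to\infty. \tag{6.3}$$

### The lower bound

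Introduce a gap length and a block length,

$$m_1=\lceil C^2\Lambda^7\rceil,\qquad m_2=\lceil C^2\Lambda^8\rceil .$$

By (3.4), $m_1\theta\to\infty$. By (3.4) and (5.3),

$$m_2\kappa^2\varepsilon_0\le KNb\,\Lambda^8\varepsilon_0\to0 . \tag{6.4}$$

In Case I the bound is $O(b^{1-N/2}\ln^8b)$, and this is where $N\ge3$ is essential. In Case II it vanishes uniformly in $b\ge b_*$. Since $\Phi\le\mathcal Z\le\varepsilon_0$ for suitable constants, (6.4) also gives $m_2/P_*\to0$.

Let $n=\lfloor m_2/d\rfloor$. By (6.2), $H(m_2)\ge n\Phi\,q_0(n)$. By Lemma 3,

$$q_0(n)\ge q_0(J)-K(\kappa^2d)^{-3/2}(J+1)^{-1/2}-n\varepsilon_0 .$$

For fixed $\delta$ the product $\kappa^2d$ is bounded below, so $n\varepsilon_0\to0$ by (6.4). The middle term vanishes as $J\to\infty$, or already at $J=0$ if $\kappa_\infty=\infty$. Combining this with (6.1) and (6.3),

$$H(m_2)\simeq m_2/P_* . \tag{6.5}$$

### Independence of distant blocks

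Take $\ell=\lceil K_1(\Lambda+\ln C)\rceil$ with a large constant $K_1$, and replace every $y_t$ by $y^\ell_t$.

By (4.1), over $m$ iterations this changes $X_t$ by at most $KNbe^{-\lambda\ell}$, except with probability $KmNe^{-\lambda\ell}$. The density of $X_t$ under $\mu$ is bounded on $[-1,1]$. So the two sequences of visits to FD differ with probability at most $KmNbe^{-\lambda\ell}$. We have $Nb\le e^{K\Lambda}$ and $P_*\le KC^2e^\Lambda$, so this probability is $o(m/P_*)$ for large $K_1$.

Since $\ell^5\le KC\Lambda^5$, Lemma 2(b) shows that a gap of length $m_1$ decouples the past and future of all $N$ approximate trajectories, with error at most

$$KN\big(e^{-c\Lambda^7}+Ce^{-cC\Lambda^2}\big)=o(e^{-\Lambda}). \tag{6.6}$$

Let $I$ be a finite union of bounded intervals. Fill $P_*I$ with $n\simeq|I|P_*/m_2\le K|I|e^\Lambda$ blocks of length $m_2$, separated by gaps of length $m_1$. By (6.3), the gaps and the leftover ends contain a visit with vanishing probability. By (6.5) and (6.6),

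$$\mu(\text{no visit to FD during }P_*I)=(1-H(m_2))^n+o(1)\to e^{-|I|}. \tag{6.7}$$

### Completion of the proof

The probability that a BF begins at a given time is $\gamma(w)=H(w+1)-H(w)$. It is nonincreasing in $w$. Hence, for any fixed $\tau>0$,

$$\frac{H(\lceil\tau P_*\rceil)-H(w)}{\lceil\tau P_*\rceil}\le\gamma(w)\le\frac{H(w)}w .$$

By (6.3), $H(w)\to0$ and $\limsup P_*\gamma(w)\le1$. By (6.7), $\liminf P_*\gamma(w)\ge(1-e^{-\tau})/\tau$. Letting $\tau\to0$ gives $P_*\gamma(w)\to1$. By Lemma 2(c) and Birkhoff's theorem, $\langle P\rangle=1/\gamma(w)$ almost surely. This is statement 1.

An interval can contain a visit but no beginning of a BF only if FD was visited during the preceding $w$ iterations. This has probability $H(w)\to0$, so (6.7) holds for the beginnings too. Kallenberg's criterion [11, Appendix] says that convergence of the mean counts in intervals, together with the void probabilities of finite unions of intervals, implies convergence to the Poisson process. This is statement 2.

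Finally, let $H'(m)$ be the probability that some BF begins during $m$ consecutive iterations. By stationarity and ergodicity, $H'(m+1)-H'(m)$ equals $\gamma(w)$ times the fraction of periods longer than $m$. These differences are monotone in $m$, and $H'(\lfloor\tau P_*\rfloor)\to1-e^{-\tau}$. The fraction at $m=\tau P_*$ therefore tends to $e^{-\tau}$. This is statement 3. $\blacksquare$

## 7. Conclusion: how long is the Poincaré cycle?

For the model of Chirikov and Zhirov the cycle is $1/(\Phi\,\theta(\kappa))$. The first factor is static, and is given by (2.3) or (5.2). The dynamics enters through the single number $\kappa$, which for large $N$ is the random change of $X_t$ in one iteration.

When $N\to\infty$ at fixed $C$, we have $\kappa\to\infty$. A typical BF then touches FD only once, and Boltzmann's estimate $1/\Phi$ is exact even in its prefactor, although each particle diffuses slowly. When $C^2$ is comparable to $N$ or larger, the motion near the border of FD is the Gaussian walk of Lemma 4. By reversibility, the same law describes the rise of the fluctuation and its decay.

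The theorem does not cover $N=2$, where free diffusion is recurrent. Nor does it cover the region where $N$ and $v_bC^2$ both remain bounded. It gives no rate of convergence, so the agreement with the data for $N=5$ is better than anything proved here. Independence of the particles was essential in Section 5, and whether the same crossover function survives an interaction remains open.
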